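\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\before}{\mathrel{\triangleleft}}
\newcommand{\prece}{\preccurlyeq}

\title{Orderings of combinatorial cubes via Ramsey's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every linear ordering of $[k]^n$ agrees, on some large subcube, with a
generalized lexicographic ordering described by a tree with $k$ leaves.
We give a short proof of this theorem in the form stated by Bukh and Sevekari.
The only outside result it uses is Ramsey's theorem. In particular, it
assumes neither the Graham--Rothschild theorem nor the Hales--Jewett theorem.
\end{abstract}

\section{Statement of results}
\paragraph{Orderings of cubes.}
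By the theorem of Erd\H{o}s and Szekeres \cite{ES}, any linear ordering of
$[n]=\{1,\dotsc,n\}$ is increasing or decreasing on a large subset. This note
concerns the counterpart of that fact for the cube $[k]^n$, whose elements we
write as words of length $n$ in the letters $1,\dotsc,k$.

By a \emph{$d$-parameter word} we mean a word $p$ in these letters and the
symbols $*_1,\dotsc,*_d$, in which all $d$ symbols appear, and make their first
appearances in that order. For $w\in[k]^d$, substituting $w_i$ for every $*_i$
gives a word $p[w]$. These words form a \emph{$d$-subcube}. The
\emph{restriction} of an ordering $\before$ to this subcube is the ordering of
$[k]^d$ in which $w$ precedes $w'$ if $p[w]\before p[w']$. Substituting one
parameter word into another gives a parameter word, so a restriction of a
restriction is itself a restriction.

\paragraph{Orderings given by trees.}
Consider a rooted tree in which every internal node has two or more children,
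arranged from left to right. Equip its internal nodes with a total preorder
$\prece_T$ in which children are strictly smaller than their parents. The
resulting object $T$ is a \emph{weakly decreasing Schr\"oder tree}. If $T$ has
$k$ leaves and $<$ is a linear ordering of $[k]$, write the letters on the
leaves, increasing from left to right. Let $[x,y]_T$ denote the lowest common
ancestor of distinct letters $x$ and~$y$.

Let $w,w'$ be distinct words of equal length. Among the positions $i$ with
$w_i\neq w_i'$, take those for which $[w_i,w_i']_T$ is largest under $\prece_T$,
and call the leftmost of them \emph{decisive}. Put $w\before_T w'$ if
$w_i<w_i'$ at the decisive position. When $T$ has a single internal node, as it
must for $k=2$, this is the lexicographic ordering.

We shall prove the main theorem of \cite{BS}.

\begin{theorem}\label{thm:main}
Given $k$ and $d$, there is an $n$ such that each linear ordering of $[k]^n$
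restricts to $\before_T$ on some $d$-subcube, for a suitable linear ordering of
$[k]$ and a suitable weakly decreasing Schr\"oder tree $T$ with $k$ leaves.
\end{theorem}

\paragraph{Earlier proofs.}
The canonical orderings of $[k]^n$ were determined by Ne\v{s}et\v{r}il,
Pr\"omel, R\"odl and Voigt \cite{NPRV}, and treated again by Pr\"omel \cite{P};
see also Leeb and Pirillo \cite{LP}. The formulation with trees is due to Bukh
and Sevekari \cite{BS}. Their proof begins by applying the Graham--Rothschild
theorem \cite{GR} to make all subcubes of equal dimension ordered
alike.\footnote{To our knowledge, \cite{NPRV} and \cite{P} also rely on the
Graham--Rothschild theorem. We have not had these two texts at hand, and so
compare in detail only with \cite{BS}.} They then settle the case of two
letters, prove that a certain relation on subintervals of $[k]$ is an
ultrametric preorder, recover the tree through a closure operation on
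intervals, and finish by induction on the number of positions in which two
words differ.

We ask for less symmetry, and Ramsey's theorem is enough to supply it. We then
compare only the $k-1$ gaps between consecutive letters. Every total preorder
on the gaps defines a tree, so there is no ultrametric property to verify and
no closure operation to analyze. Finally, we write down a palindromic subcube
and join any two of its words by a monotone path. The case of two letters needs
no separate treatment.

Three ingredients are borrowed. Lemma~\ref{lem:elastic} is the argument of
Leader and R\"aty \cite{LR}, applied to pairs of words. Making letters
interchangeable two at a time, as in Lemma~\ref{lem:indep}, is the method of
Shelah's proof \cite{S} of the Hales--Jewett theorem; Tyros \cite{Ty} adapted
that method to colorings of parameter words. The idea of reading a preorder off
changes at two positions, and of proving transitivity by cancellation at a
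third, is taken from~\cite{BS}.

\paragraph{Paper organization.}
In Section~\ref{sec:elastic} we pass to a subcube on which the ordering has two
invariance properties, and in Section~\ref{sec:proof} we deduce
Theorem~\ref{thm:main} from them. The last two sections are not part of the
proof: Section~\ref{sec:hj} observes that the theorem implies the Hales--Jewett
theorem, and Section~\ref{sec:open} asks about bounds.

\section{Elastic linear orderings}\label{sec:elastic}
We view a pair $(w,w')$ of words of equal length as the sequence of its
\emph{columns} $(w_i,w_i')$. Shrinking each run of equal consecutive columns to
one column gives the \emph{pattern} of the pair. For instance, $(11122,33111)$
has pattern $(112,311)$. An ordering $\before$ of $[k]^m$ is \emph{elastic} if
the pattern of $(w,w')$ determines whether $w\before w'$.

\begin{lemma}\label{lem:elastic}
Given $k$ and $m$, there is an $n$ such that each linear ordering of $[k]^n$
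has an elastic restriction to some $m$-subcube.
\end{lemma}

We use Ramsey's theorem \cite{R} in the following standard form, obtained by
applying it to subsets of each size in turn.

\begin{lemma}[Ramsey's theorem]
Given $h$ and $r$, there is an $N$ such that, whenever the subsets of $[N]$ of
size at most $h$ are colored with $r$ colors, there is an $h$-element set
$H\subseteq[N]$ whose subsets of equal size have equal colors.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:elastic}]
Let $S\subseteq[n-1]$ have $t-1$ elements, where $t\leq m$. Cutting after each
element of $S$ breaks $[n]$ into $t$ intervals. Let $p_S$ be the parameter word
with $*_i$ throughout the $i$th interval, and color $S$ by the restriction of
the ordering to the subcube of $p_S$. This color is an ordering of $[k]^t$, so
the number of colors is bounded in terms of $k$ and $m$. For large $n$,
Ramsey's theorem provides a set $H$ of size $m-1$ as above.

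Suppose $w,w'\in[k]^m$ have pattern $(u,u')$, of length $t$. Form
$S\subseteq H$ by keeping the $j$th element of $H$ exactly when columns $j$ and
$j+1$ of $(w,w')$ differ. Then $p_H[w]=p_S[u]$ and $p_H[w']=p_S[u']$. Hence
$p_H[w]$ precedes $p_H[w']$ if and only if $u$ precedes $u'$ in the common
color of the $(t-1)$-element subsets of $H$. So the restriction to the subcube
of $p_H$ is elastic.
\end{proof}

Letters $a$ and $b$ are \emph{interchangeable} if replacing a column $(a,a)$ of
a pair $(w,w')$ by $(b,b)$ never affects whether $w\before w'$. This is an
equivalence relation. Interchangeable letters stay so in every subcube, since
one replacement in the subcube amounts to several successive replacements in
the cube. An ordering is \emph{independent} if all letters are interchangeable.

\begin{lemma}\label{lem:indep}
Given $k$ and $m$, there is an $n$ such that each linear ordering of $[k]^n$
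has an elastic and independent restriction to some $m$-subcube.
\end{lemma}
\begin{proof}
Given an elastic ordering of $[k]^{3M}$ and letters $a,b$, consider the
$M$-subcube of the word
\[
  a{*_1}b\;\,a{*_2}b\;\dotsb\;a{*_M}b.
\]
Replacing a column $(a,a)$ by $(b,b)$ in this subcube turns a segment
$(aab,aab)$ into $(abb,abb)$ in $[k]^{3M}$. That does not change the pattern, so
$a$ and $b$ are interchangeable in the subcube.

By this and Lemma~\ref{lem:elastic}, every ordering of a sufficiently large
cube has a subcube of any prescribed dimension in which two prescribed letters
are interchangeable. Apply this in turn to the pairs
$\{1,2\},\dotsc,\{k-1,k\}$, and then apply Lemma~\ref{lem:elastic} once more.
\end{proof}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:proof}
The case $k=1$ is trivial, so let $k\geq2$ and $d\geq 1$. Put $L=3kd$ and
$m=2L+2d$. In view of Lemma~\ref{lem:indep}, we may start from an elastic and
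independent ordering $\before$ of~$[k]^m$.

A change of $w$ into $w'$ \emph{goes up} if $w\before w'$. Call the positions
$2,\dotsc,m-1$ \emph{inner}. Consider a change that affects either one inner
position or two non-adjacent inner positions. By independence, we may overwrite
all other columns of $(w,w')$ with $e=(1,1)$. The pattern then has the form
$e,c,e$ or $e,c,e,c',e$. By elasticity, whether the change goes up depends only
on the affected columns, read from left to right.

In particular, changing $x$ to $y$ at an inner position goes up exactly when
$1x1\dotsb1\before 1y1\dotsb1$. This defines a linear ordering of the letters,
and we rename them so that it is the usual one. Thus
\begin{equation}\label{eq:mono}
  \text{increasing the letter at an inner position always goes up.}
\end{equation}

\paragraph{Trades.}
We regard $a\in[k-1]$ as the \emph{gap} separating the letters $a$ and $a+1$.
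It lies \emph{between} letters $x$ and $y$ if $\min(x,y)\leq a<\max(x,y)$. For
gaps $a,b$ and distinct non-adjacent inner positions $s,t$, an
\emph{$(a,b)$-trade at $(s,t)$} is a change of the form
\[
  a\to a+1\ \text{ at position }s,\qquad b+1\to b\ \text{ at position }t.
\]
As we have just seen, whether it goes up depends only on $a$, on $b$, and on
whether $s<t$. Write $b\prece a$ if \emph{some} $(a,b)$-trade goes up.

\begin{lemma}\label{lem:trade}
The relation $\prece$ is a total preorder on the gaps. If $a\not\prece b$, then
every $(a,b)$-trade goes up.
\end{lemma}
\begin{proof}
Undoing an $(a,b)$-trade is a $(b,a)$-trade. If $a\not\prece b$, then no
$(b,a)$-trade goes up, so every $(a,b)$-trade does, and in particular
$b\prece a$. This proves everything but transitivity.

Let $c\prece b\prece a$. Choose $s\in\{4,8\}$ so that $(a,b)$-trades at $(s,6)$
go up, and $t\in\{2,10\}$ so that $(b,c)$-trades at $(6,t)$ go up. Perform these
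two trades in succession on a word with letters $a,b+1,c+1$ at positions
$s,6,t$. The changes at position $6$ cancel, leaving an $(a,c)$-trade that goes
up.
\end{proof}

\paragraph{The tree.}
Call a gap \emph{heaviest} in a set of gaps if it is largest there under
$\prece$. The nodes of $T$ are intervals of letters, and the root is $[k]$.
Each node with more than one letter is cut at all of its heaviest gaps, and the
pieces are its children. Let $\prece_T$ compare internal nodes by their
heaviest gaps. The gaps that survive in a child are strictly lighter than those
at which the parent was cut, so $T$ is a weakly decreasing Schr\"oder tree.

The node $[x,y]_T$ contains all gaps between $x$ and $y$, and is cut at one of
them. Therefore
\begin{equation}\label{eq:tree}
  \text{a heaviest gap between $x$ and $y$ is a heaviest gap of $[x,y]_T$.}
\end{equation}

\paragraph{The subcube.}
For $i\in[d]$, let $p_i$ be obtained from the palindrome
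\[
  1\,{*_1}{*_2}\dotsb{*_d}\,{*_d}\dotsb{*_2}{*_1}\,1
\]
by stretching each of the two occurrences of $*_i$ to a \emph{block} of $L$
copies. It is a $d$-parameter word of length $m$. The pattern of
$(p_i[w],p_i[w'])$ does not depend on $i$, so $\before$ has the same
restriction to all $d$ of these subcubes. We claim that this restriction
is~$\before_T$.

Any two distinct words are comparable under $\before_T$. It is thus enough to
take $w\before_T w'$ in $[k]^d$, with decisive position $i$, and to show that
$p_i[w]\before p_i[w']$. Let $a$ be a heaviest gap between $w_i$ and $w_i'$, so
that $w_i\leq a<w_i'$. By \eqref{eq:tree} and the definition of the decisive
position, every gap $b$ between $w_j$ and $w_j'$ satisfies
\begin{equation}\label{eq:decisive}
  a\not\prece b\ \text{ if }j<i,\qquad\qquad b\prece a\ \text{ if }j>i.
\end{equation}
We turn $p_i[w]$ into $p_i[w']$ in three stages.
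\begin{enumerate}
\item Raise all letters in the two blocks to $a$.
\item While some position $t$ outside the blocks holds a letter $b+1$ larger
than the letter of $p_i[w']$ at $t$, perform an $(a,b)$-trade at $(s,t)$, where
$s$ is a position in a block, chosen as below.
\item Now no letter exceeds the corresponding letter of $p_i[w']$, since the
blocks hold only $a$ and $a+1\leq w_i'$. Raise letters until the word is
$p_i[w']$.
\end{enumerate}
The first and last positions are never touched, so each change in stages 1 and
3 goes up by \eqref{eq:mono}. Stage 2 needs at most $2(d-1)(k-1)<L-1$ trades.
Hence, before each trade, \emph{both} blocks contain a position that still
holds $a$ and is not adjacent to $t$. Let $*_j$ be the symbol of $p_i$ at $t$.
The gap $b$ lies between $w_j$ and $w_j'$, so \eqref{eq:decisive} applies.

If $j<i$, then by Lemma~\ref{lem:trade} the trade goes up whichever block we
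use. If $j>i$, then $b\prece a$, so the trade goes up provided that $s$ is on
the correct side of $t$. In this case $t$ lies between the two blocks, and we
use the block on that side.

Every change goes up, so $p_i[w]\before p_i[w']$. This proves
Theorem~\ref{thm:main}.\qed

\section{Relation to the Hales--Jewett theorem}\label{sec:hj}
It is to be expected that a proof of the Hales--Jewett theorem \cite{HJ} shows
through in Section~\ref{sec:elastic}, because Theorem~\ref{thm:main} implies
that theorem. Indeed, let $k\geq2$, choose $d$ with $2^{d-1}\geq r$, and take
$n$ from Theorem~\ref{thm:main}. Given an $r$-coloring of $[k]^n$, list the
words one color class after another, and pass to a $d$-subcube ordered by some
$\before_T$. If $x$ and $y$ are the smallest and the largest letter, then
$[x,y]_T$ is the root. So the lines $\{uz:z\in[k]\}$, for
$u\in\{x,y\}^{d-1}$, follow one another in the list without interleaving. The
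color changes at most $r-1$ times along the list, and therefore one of these
lines is monochromatic.

\section{Open problems}\label{sec:open}
\begin{itemize}
\item The proof applies Lemma~\ref{lem:elastic} $k$ times in succession, which
makes $n$ enormous already for $k=2$. How fast does the least admissible $n$
grow with $d$ in that case?
\item Section~\ref{sec:hj} bounds the least admissible $n$ from below by the
Hales--Jewett number for $k$ letters and $2^{d-1}$ colors. We do not know how
far apart these two quantities are.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{BS} B.~Bukh and A.~Sevekari.
Linear orderings of combinatorial cubes. arXiv:1906.11866, 2019.

\bibitem{ES} P.~Erd\H{o}s and G.~Szekeres.
A combinatorial problem in geometry.
\emph{Compositio Math.}, 2:463--470, 1935.

\bibitem{GR} R.~L. Graham and B.~L. Rothschild.
Ramsey's theorem for $n$-parameter sets.
\emph{Trans. Amer. Math. Soc.}, 159:257--292, 1971.

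\bibitem{HJ} A.~W. Hales and R.~I. Jewett.
Regularity and positional games.
\emph{Trans. Amer. Math. Soc.}, 106:222--229, 1963.

\bibitem{LR} I.~Leader and E.~R\"aty.
A note on intervals in the Hales--Jewett theorem. arXiv:1802.03087, 2018.

\bibitem{LP} K.~Leeb and G.~Pirillo.
Shuffle-invariant total orders.
In \emph{Actes 8e S\'eminaire Lotharingien}, Publ. I.R.M.A. Strasbourg
229/S-08, pages 55--58.

\bibitem{NPRV} J.~Ne\v{s}et\v{r}il, H.~J. Pr\"omel, V.~R\"odl, and B.~Voigt.
Canonizing ordering theorems for Hales Jewett structures.
\emph{J. Combin. Theory Ser. A}, 40:394--408, 1985.

\bibitem{P} H.~J. Pr\"omel.
Some remarks on natural orders for combinatorial cubes.
\emph{Discrete Math.}, 73:189--198, 1989.

\bibitem{R} F.~P. Ramsey.
On a problem of formal logic.
\emph{Proc. London Math. Soc. (2)}, 30:264--286, 1930.

\bibitem{S} S.~Shelah.
Primitive recursive bounds for van der Waerden numbers.
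\emph{J. Amer. Math. Soc.}, 1:683--697, 1988.

\bibitem{Ty} K.~Tyros.
On colorings of variable words. arXiv:1409.1471, 2014.
\end{thebibliography}
\end{document}
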